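\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}

\title{The Brownian bees free boundary problem:\\
a short proof of well-posedness and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Brunet, Nolen and Penington proved that the free boundary problem
describing the hydrodynamic limit of the Brownian bees has a unique classical
solution, for every initial probability measure and in every dimension, and that
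this solution converges to a steady state. We give a short, self-contained proof
of both theorems. It uses no obstacle problem, and rests on the fact that a
Brownian motion killed at the free boundary has an exponential lifetime.
\end{abstract}

\section{Introduction and main results}

Fix $d\ge1$ and a Borel probability measure $\mu_0$ on $\R^d$. We look for a
density $u:\R^d\times(0,\infty)\to[0,\infty)$ and a radius
$R:(0,\infty)\to[0,\infty]$ satisfying
\begin{equation}\label{fbp}
\begin{cases}
\partial_tu=\Delta u+u &\text{in }\Omega:=\{(x,t):t>0,\ |x|<R_t\},\\
u=0&\text{outside }\Omega,\\
u\text{ is continuous}&\text{on }\R^d\times(0,\infty),\\
\int_{\R^d}u(x,t)\dd x=1&\text{for all }t>0,\\
u(\cdot,t)\to\mu_0&\text{weakly as }t\searrow0.
\end{cases}
\end{equation}
As in \cite{BBNP21}, such a pair is called a \emph{classical solution} if $R$ is
measurable and $u\in C^{2,1}(\Omega)$. The set $\Omega$ is not assumed to be open,
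so we give the last condition its weakest meaning: $\partial_tu$, $\nabla u$ and
$D^2u$ exist at every point of $\Omega$ and are continuous as functions on
$\Omega$. Write $\B(r)=\{x\in\R^d:|x|<r\}$, and set
\[
R_0=\inf\{r>0:\mu_0(\B(r))=1\}\in[0,\infty],\qquad
\omega(h)=\sqrt{h\log(e/h)}\quad(0<h\le1).
\]
The following is \cite[Theorem 1.1]{BBNP21}, with a slightly sharper modulus in
(iii).

\begin{thm}\label{thm:main}
Problem \eqref{fbp} has exactly one classical solution $(u,R)$. It has the
following properties.
\begin{itemize}
\item[(i)] $R$ is finite and continuous on $(0,\infty)$.
\item[(ii)] $R_t\to R_0$ as $t\searrow0$.
\item[(iii)] There is a constant $C$, depending only on $d$, such that
$R_t\le R_s+C\omega(t-s)$ whenever $0\le s<t\le s+1$. In particular,
$R_t\le R_s+C_\alpha(t-s)^\alpha$ for such $s,t$ and every $\alpha<1/2$.
\item[(iv)] $u>0$ in $\Omega$.
\end{itemize}
\end{thm}

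To describe the large time behaviour, let $R_\infty$ be the radius for which the
first Dirichlet eigenvalue of $-\Delta$ in $\B(R_\infty)$ equals $1$. Let $U$ be
the corresponding positive eigenfunction with $\int U=1$, extended by zero to
$\R^d$. The next statement is \cite[Theorem 1.2]{BBNP21}.

\begin{thm}\label{thm:conv}
For every $\mu_0$, the solution of \eqref{fbp} satisfies $R_t\to R_\infty$ and
$\|u(\cdot,t)-U\|_{L^\infty}\to0$ as $t\to\infty$.
\end{thm}

\subsection*{Motivation and related works}

In the Brownian bees model, $N$ particles diffuse in $\R^d$ and branch at rate
one, and each birth is compensated by deleting the outermost particle. Problem
\eqref{fbp} governs the limit $N\to\infty$ \cite{BBNP22}. The analogous problem on
the line, with deletion of the leftmost particle, was studied in
\cite{DFPS19,BBP19}.

The proof in \cite{BBNP21} goes through an obstacle problem for the radial
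distribution function $\int_{\B(r)}u$. That problem is solved by penalisation,
using derivative estimates for a Green's function with singular drift, and
uniqueness for it comes from a comparison argument of viscosity type. The boundary
is controlled by moving subsolutions. A further probabilistic argument then
recovers $u$, with a separate analysis when $\mu_0$ charges the sphere
$\{|x|=R_0\}$. None of these steps is needed here. We do not reprove the results of
\cite{BBNP21} on the obstacle problem itself, such as its convergence rates.

We work instead with the \emph{inverse first-passage problem}, which asks for a
boundary whose hitting time has a prescribed law. Anulova \cite{Anu80} solved it
for reflected Brownian motion by discretising time. Uniqueness, and conditions for
continuity of the boundary, are found in \cite{CCCS11,EJ16}, and Klump and Savov
\cite{KS23} prove existence and uniqueness for a class of processes that includes
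Bessel processes. The link with branching and selection is known. In particular,
Mercer \cite{Mer25} draws on this literature to solve a two-sided free boundary
problem on the line. We use none of these theorems. They concern one-dimensional
processes, whereas Theorem~\ref{thm:main} also requires a $d$-dimensional density,
in general not radial, to vanish continuously at the boundary.

Several of our ideas are borrowed. The discretisation in Section~\ref{sec:exist} is
Anulova's. The ordering property \eqref{order} that we pass to the limit is a
relative of the monotonicity principle of Beiglb\"ock, Eder, Elgert and Schmock
\cite{BEES18}, and of the complementarity condition in Atar's weak formulation
\cite{Ata25}. Lemma~\ref{lem:loynes} is a version of Loynes' argument for Root's
barrier \cite{Loy70}; for its use in the inverse first-passage problem, see
\cite[Lemma 4.4]{BEES18}. From \cite{BBNP21} we take the time reversal in
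Section~\ref{sec:FK}, the use of positivity to exclude downward jumps of $R$, and
the dilated steady state used as a subsolution in Section~\ref{sec:conv}. The
savings come from the direct passage between lifetimes and classical solutions
(Sections~\ref{sec:FK} and~\ref{sec:exist}), from a halving argument for the
modulus of $R$ (Section~\ref{sec:R}), and from the fact that
Theorem~\ref{thm:conv} needs only an upper bound on $R_t$.

Section~\ref{sec:ifp} explains the reformulation, and Section~\ref{sec:tools}
collects the tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:conv} in Section~\ref{sec:conv}. Two elementary lemmas on heat
kernels are proved in the Appendix. Beyond these, we use only textbook facts about
Brownian motion, weak convergence and the heat equation in a fixed ball.

\section{The inverse first-passage problem}\label{sec:ifp}

Let $B$ be a Brownian motion in $\R^d$ with generator $\Delta$ and with
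$B_0\sim\mu_0$. We write $\E_x$ for expectation when $B_0=x$ instead. Call
$R:(0,\infty)\to[0,\infty]$ a \emph{barrier} if it is lower semicontinuous, that
is, if $\Omega$ is open. For a barrier, let
\[
\tau=\tau_R=\inf\{t>0:|B_t|\ge R_t\}.
\]
Because $\Omega$ is open,
\begin{equation}\label{exit}
\{\tau>t\}=\{|B_r|<R_r\text{ for all }r\in(0,t]\}\quad(t>0),
\qquad |B_\tau|\ge R_\tau\ \text{ if }0<\tau<\infty.
\end{equation}
A classical solution whose radius is a barrier will be called a \emph{barrier
solution}.

\begin{prop}\label{prop:rep}
If $(u,R)$ is a barrier solution, then for all $t>0$ and all bounded measurable
$f$,
\begin{equation}\label{rep}
\int f(y)u(y,t)\dd y=e^t\,\E[f(B_t);\,\tau_R>t].
\end{equation}
In particular $\P(\tau_R>t)=e^{-t}$ for all $t>0$.
\end{prop}

This is proved in Section~\ref{sec:FK}. Uniqueness and the properties of $R$ will
be read off from it. For existence we go in the other direction: we construct an
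exponential lifetime for $B$ which always kills the outermost mass, and check that
the surviving mass solves \eqref{fbp}. At the end we show that every classical
solution is a barrier solution.

\section{Toolbox}\label{sec:tools}

\subsection{Heat kernels}

Let $\Phi_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ for $t>0$, and $\Phi_t=0$ for
$t\le0$. As a function of $(x,t)\in\R^{d+1}$, $\Phi$ is lower semicontinuous. Away
from the origin it is smooth and solves the heat equation, and each of its
derivatives is bounded outside any neighbourhood of the origin. We write $\dd S$
for surface measure on spheres (counting measure if $d=1$).

\begin{lem}\label{lem:sphere}
Let $t>0$.
\begin{itemize}
\item[(a)] $\int_{\partial\B(\rho)}\Phi_t(y-x)\dd S(y)\le2d\,(4\pi t)^{-1/2}$ for
all $\rho>0$ and $x\in\R^d$.
\item[(b)] Let $E$ be an event determined by the path of $|B|$, and suppose that
the measure $\P(B_t\in\cdot\,,E)$ has a continuous density $g$. Then
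$|g(y)-g(y')|\le\|\nabla\Phi_t\|_{L^\infty}|y-y'|$ whenever $|y|=|y'|$.
\end{itemize}
\end{lem}

Let $p^\rho_t(x,y)$ be the Dirichlet heat kernel of $\B(\rho)$, extended by zero.
It is jointly continuous in $(t,x,y)\in(0,\infty)\times\R^d\times\R^d$, and
positive for $x,y\in\B(\rho)$.

\begin{lem}\label{lem:ball}
For each $\epsilon>0$ there are $T>0$ and $\eta\in(0,R_\infty)$ such that
\[
\bigg|e^Tp^\rho_T(x,y)-\frac{U(x)U(y)}{\|U\|_{L^2}^2}\bigg|\le\epsilon
\qquad\text{for all }x,y\in\R^d\text{ and }|\rho-R_\infty|\le\eta.
\]
\end{lem}

Both lemmas are proved in the Appendix.

\subsection{Feynman--Kac formula}\label{sec:FK}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Put $w=e^{-t}u$. It solves the heat equation in $\Omega$, and $w(\cdot,t)$ has
mass $e^{-t}$. We first show that
\begin{equation}\label{dom}
w(\cdot,t)\le\Phi_t*\mu_0.
\end{equation}
Let $F$ be a convex $C^2$ function on $[0,\infty)$ that vanishes near $0$ and
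satisfies $0\le F(a)\le a$. Then $F(w)$ is $C^{2,1}$ on all of
$\R^d\times(0,\infty)$, and $(\partial_t-\Delta)F(w)\le0$. Fix $y\in\R^d$,
$0<s<t$ and $\epsilon>0$. Test this inequality on $\R^d\times[s,t]$ against
$\psi(x,r)=\chi(x/N)\Phi_{t+\epsilon-r}(y-x)$, where $0\le\chi\le1$ is smooth,
compactly supported and equal to $1$ near $0$. We have
$(\partial_r+\Delta)\psi=O(1/N)$ uniformly, and $\int F(w(x,r))\dd x\le1$. So
letting $N\to\infty$ gives
\[
\int F(w(x,t))\,\Phi_\epsilon(y-x)\dd x\le
\int w(x,s)\,\Phi_{t+\epsilon-s}(y-x)\dd x.
\]
As $s\to0$ the right side tends to $\Phi_{t+\epsilon}*\mu_0(y)$, since
$w(\cdot,s)\to\mu_0$ weakly and the kernels converge uniformly. Letting
$\epsilon\to0$, and then letting $F$ tend to the identity, we obtain \eqref{dom}.

In particular $w$ is bounded on $\R^d\times[s,t]$. It is also continuous and
vanishes outside $\Omega$. It\^o's formula and optional stopping therefore give
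\[
w(y,t)=\E_y\big[w(B_{t-s},s);\ |B_r|<R_{t-r}\text{ for all }r\in[0,t-s]\big].
\]
Multiply by $f(y)$ and integrate. Brownian motion started from Lebesgue measure is
invariant under time reversal, so
\[
\int f(y)w(y,t)\dd y=\int w(x,s)\,
\E_x\big[f(B_{t-s});\ |B_r|<R_{s+r}\text{ for all }r\in[0,t-s]\big]\dd x.
\]
By \eqref{dom} and the mass constraint, the $L^1$ distance from $w(\cdot,s)$ to
$\Phi_s*\mu_0$, the density of $B_s$, is exactly $1-e^{-s}$. Hence
\[
\bigg|\int f(y)w(y,t)\dd y-
\E\big[f(B_t);\ |B_r|<R_r\text{ for all }r\in[s,t]\big]\bigg|
\le(1-e^{-s})\sup|f|.
\]
As $s\searrow0$ the event decreases to $\{\tau_R>t\}$, by \eqref{exit}. This
proves \eqref{rep}.
\end{proof}

The Markov property at time $s$, together with \eqref{rep} and $\P(\tau_R=t)=0$,
compares a barrier solution with the heat flow in a fixed ball. For $0<s<t$,
\begin{align}
u(y,t)&\ge e^{t-s}\int p^\rho_{t-s}(x,y)u(x,s)\dd x
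&&\text{if }R\ge\rho\text{ on }[s,t),\label{below}\\
u(y,t)&\le e^{t-s}\int p^\rho_{t-s}(x,y)u(x,s)\dd x
&&\text{if }R\le\rho\text{ on }[s,t].\label{above}
\end{align}
These hold for almost every $y$, and so for every $y$ by continuity.

\section{Proof of Theorem \ref{thm:main}: Uniqueness, existence, and properties of
\texorpdfstring{$R_t$}{Rt}}\label{sec:main}

\subsection{Uniqueness}

\begin{lem}\label{lem:loynes}
Any two barrier solutions $(u,R)$ and $(u',R')$ with the same $\mu_0$ satisfy
$u=u'$.
\end{lem}

\begin{proof}
Define $\tau=\tau_R$ and $\tau'=\tau_{R'}$ from the same Brownian motion. Both are
exponential with mean one, by Proposition~\ref{prop:rep}. By \eqref{exit}, almost
surely
\[
\tau<\tau'\ \Longrightarrow\ R_\tau\le|B_\tau|<R'_\tau,
\qquad\qquad
\tau'<\tau\ \Longrightarrow\ R'_{\tau'}<R_{\tau'}.
\]
Fix $t>0$ and let $A=\{s\in(0,t]:R_s<R'_s\}$. If $\tau\le t<\tau'$, the first
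implication gives $\tau\in A$. If $\tau'\in A$, the second gives $\tau\le\tau'$,
and then again $\tau\in A$ (trivially if $\tau=\tau'$, and by the first
implication otherwise). These two events are disjoint, so
\[
\P(\tau\le t<\tau')\le\P(\tau\in A)-\P(\tau'\in A)=0.
\]
By symmetry $\{\tau>t\}=\{\tau'>t\}$ almost surely. Now \eqref{rep} and continuity
give $u=u'$.
\end{proof}

\subsection{Existence of the solution}\label{sec:exist}

\begin{prop}\label{prop:exist}
There exists a barrier solution.
\end{prop}

\begin{proof}
\textbf{Step 1: the lifetime.} For $n\ge1$ let
\[
\tau_n=\min\{k/n:\ k\ge1,\ |B_{k/n}|\ge r_{n,k}\},
\]
where $r_{n,1},r_{n,2},\dots$ are chosen successively so that
$\P(\tau_n>k/n)=e^{-k/n}$. This is possible because the law of $|B_{k/n}|$ has no
atoms. The pairs $(B,\tau_n)$ are tight in $C([0,\infty);\R^d)\times[0,\infty)$,
since both marginals are. Along a subsequence they converge in law to a pair
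$(B,\zeta)$, in which $B$ is again a Brownian motion started from $\mu_0$ and
$\zeta$ is exponential with mean one.

Two properties pass to the limit. First,
\begin{equation}\label{markov}
(B_{\zeta+r}-B_\zeta)_{r\ge0}\text{ is a Brownian motion from $0$, independent of }
(B_\zeta,\zeta).
\end{equation}
Indeed this holds for $\tau_n$ by the strong Markov property, and all the objects
involved are continuous functions of the pair. Second, if $(B',\zeta')$ is an
independent copy of $(B,\zeta)$, then
\begin{equation}\label{order}
\P\big(\zeta<\zeta',\ |B_\zeta|<|B'_\zeta|\big)=0.
\end{equation}
Indeed this event is open in the product space, and it is impossible for the
approximations, because $\tau_n=k/n<\tau_n'$ forces
$|B_{k/n}|\ge r_{n,k}>|B'_{k/n}|$.

\textbf{Step 2: the boundary.} For $t>0$ let $R_t\in(0,\infty]$ be the essential
supremum of $|B_t|$ on $\{\zeta>t\}$. Thus $R_t>r$ if and only if
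$\P(\zeta>t,\ |B_t|>r)>0$. This probability is lower semicontinuous in $t$ by
Fatou's lemma, so $R$ is a barrier. Conditioning on $(B,\zeta)$ in \eqref{order}
shows that $|B_\zeta|\ge R_\zeta$ almost surely. In other words,
\begin{equation}\label{outside}
(B_\zeta,\zeta)\notin\Omega\quad\text{almost surely.}
\end{equation}

\textbf{Step 3: the density.} For all $y\in\R^d$ and $t>0$, define
\begin{equation}\label{defw}
w(y,t)=\Phi_t*\mu_0(y)-\E\big[\Phi_{t-\zeta}(y-B_\zeta)\big].
\end{equation}
By Fatou's lemma, $w$ is upper semicontinuous in $(y,t)$. By \eqref{outside}, we
may differentiate under the expectation at points of the open set $\Omega$. So $w$
is smooth in $\Omega$ and solves the heat equation there.

Fix $t>0$. For $0<s<t$, property \eqref{markov} shows that the continuous function
\[
g_s(y)=\Phi_t*\mu_0(y)-\E\big[\Phi_{t-\zeta}(y-B_\zeta);\ \zeta\le s\big]
\]
is a density of $\P(B_t\in\cdot\,,\zeta>s)$; in particular $g_s\ge0$. The same
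formula with $\tau_n$ in place of $\zeta$ gives a continuous density of
$\P(B_t\in\cdot\,,\tau_n>s)$. Lemma~\ref{lem:sphere}(b) applies to these densities,
and they converge pointwise to $g_s$ along our subsequence, because
$\P(\zeta=s)=0$. Finally $g_s\searrow w(\cdot,t)$ pointwise as $s\nearrow t$. We
conclude that $w(\cdot,t)$ is everywhere non-negative, that it is a density of
$\P(B_t\in\cdot\,,\zeta>t)$, and that it is Lipschitz on each sphere centred at
the origin.

\textbf{Step 4: the boundary condition.} Let
$M(\rho)=\int_{\partial\B(\rho)}w(y,t)\dd S(y)$. Since
$\E[(t-\zeta)^{-1/2};\,\zeta<t]<\infty$, Lemma~\ref{lem:sphere}(a) and dominated
convergence in \eqref{defw} show that $M$ is continuous on $(0,\infty)$. Moreover
\[
\int_{R_t}^\infty M(\rho)\dd\rho=\P(\zeta>t,\ |B_t|>R_t)=0.
\]
Hence $M(\rho)=0$ for \emph{every} $\rho\ge R_t$. As $w(\cdot,t)$ is non-negative
and continuous on each sphere, $w$ vanishes at every point outside $\Omega$. A
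non-negative upper semicontinuous function is continuous at each of its zeros, so
$w$ is continuous on $\R^d\times(0,\infty)$.

Set $u=e^tw$. It has mass $e^t\,\P(\zeta>t)=1$, and for bounded continuous $f$ we
have $\int fu(\cdot,t)=e^t\,\E[f(B_t);\zeta>t]\to\int f\dd\mu_0$ as $t\searrow0$.
Thus $(u,R)$ is a barrier solution.
\end{proof}

\subsection{Properties of \texorpdfstring{$R_t$}{Rt}}\label{sec:R}

\begin{prop}\label{prop:R}
Every barrier solution has properties (i)--(iv) of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
\textbf{Proof of (iii).} Let $s\ge0$ and $h=t-s\in(0,1]$. We may assume that
$R_s<\infty$. Let $s'$ be a point at which $R$ attains its minimum over
$[s+h/2,t]$, and let $D=\max_{0\le r\le h}|B_{s+r}-B_s|$. The event $\{\tau>s\}$ is
independent of $D$, and $|B_s|\le R_s$ almost surely on it. (For $s=0$ the event
has probability one, and the bound is the definition of $R_0$.) If
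$\tau\in[s+h/2,t]$, then \eqref{exit} gives
$R_{s'}\le R_\tau\le|B_\tau|\le R_s+D$. Since $\tau$ is exponential,
\[
\P(D\ge R_{s'}-R_s)\ge\P\big(\tau\in[s+h/2,t]\,\big|\,\tau>s\big)
=e^{-h/2}-e^{-h}\ge h/6.
\]
On the other hand $\P(D\ge a)\le2d\,e^{-a^2/(4dh)}$ for $a\ge0$. Therefore
\[
R_{s'}\le R_s+\sqrt{4dh\log(12d/h)}\le R_s+C_1\,\omega(h),
\]
with $C_1$ depending only on $d$.

Repeat the argument with $s'$ in place of $s$, and so on. This produces times
$s_k$ with $0\le t-s_k\le2^{-k}h$, where we keep $s_k=t$ if $t$ is ever reached.
The function $\omega$ is increasing, and
$\omega(2^{-k}h)\le2^{-k/2}\sqrt{1+k}\,\omega(h)$. Lower semicontinuity now yields
\[
R_t\le\liminf_{k\to\infty}R_{s_k}\le R_s+C_1\sum_{k\ge0}\omega(2^{-k}h)
\le R_s+C\omega(h).
\]

\textbf{Proof of (ii).} By (iii), $\limsup_{t\searrow0}R_t\le R_0$. If $r<R_0$,
the open set $\{|x|>r\}$ has positive $\mu_0$-measure. By weak convergence,
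$u(\cdot,t)$ has positive mass there for all small $t$, and then $R_t>r$.

\textbf{Proof of (iv).} Fix $t>0$ and put $R_{t-}=\liminf_{s\nearrow t}R_s$, so
that $R_{t-}\ge R_t$. Take any $\rho<R_{t-}$ large enough that $u(\cdot,t)$ is not
identically zero in $\B(\rho)$; this is possible because $u(\cdot,t)$ has mass one
in $\B(R_t)$. For $s<t$ close to $t$, we have $R\ge\rho$ on $[s,t)$, and
$u(\cdot,s)$ is not identically zero in $\B(\rho)$. By \eqref{below},
$u(\cdot,t)>0$ in $\B(\rho)$. Hence $u(\cdot,t)>0$ in $\B(R_{t-})$. This proves
(iv), and it also shows that $R_{t-}=R_t$.

\textbf{Proof of (i).} Every open interval of positive times contains $\tau$ with
positive probability, and $R_\tau\le|B_\tau|<\infty$. So $R$ is finite on a dense
set, and hence everywhere by (iii). Again by (iii),
$\limsup_{r\searrow t}R_r\le R_t$, and
$\limsup_{r\nearrow t}R_r\le R_s+C\omega(t-s)$ for all $s<t$ close to $t$. Taking
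the lower limit as $s\nearrow t$ gives $\limsup_{r\nearrow t}R_r\le R_{t-}=R_t$.
Thus $R$ is upper as well as lower semicontinuous.
\end{proof}

\subsection{End of the proof}

By Proposition~\ref{prop:exist} a barrier solution exists, and it satisfies
(i)--(iv). It is the only one, since Lemma~\ref{lem:loynes} determines $u$ and (iv)
gives $\Omega=\{u>0\}$. It remains to show that the radius of an arbitrary
classical solution $(u,R)$ is a barrier.

Let $R^*_t=\sup\{|x|:u(x,t)>0\}\le R_t$. Since $u$ is continuous, $R^*$ is a
barrier and $u(x,t)=0$ for $|x|\ge R_t^*$. So $(u,R^*)$ is a barrier solution, and
$R^*$ is finite and continuous. Suppose that $R^*_t<\rho<R_t$ for some $t$ and
$\rho$. The compact set $\overline{\B(\rho)}\times\{t\}$ lies in $\Omega$. Hence
there is an open interval $I\ni t$ such that $R^*<\rho$ on $I$ and $\partial_tu$
is bounded on $\Omega\cap(\B(\rho)\times I)$. As $u$ is continuous and
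$\{u>0\}\subset\Omega$, the functions $u(x,\cdot)$ are uniformly Lipschitz on $I$.
We may therefore differentiate the mass constraint at time $t$:
\[
0=\int_{\B(\rho)}\partial_tu(x,t)\dd x=\int_{\B(\rho)}(\Delta u+u)(x,t)\dd x=1.
\]
The last equality holds because $u(\cdot,t)$ is $C^2$ with compact support in
$\B(\rho)$. This contradiction shows that $R=R^*$, and Theorem~\ref{thm:main} is
proved.\qed

\section{Proof of Theorem \ref{thm:conv}: Convergence to the steady state}
\label{sec:conv}

\paragraph{Step 1: $\limsup_{t\to\infty}R_t\le R_\infty$.}
Fix $\rho>R_\infty$, and put $\kappa=R_\infty/\rho<1$ and
$U_\rho(x)=\kappa^dU(\kappa x)$. This function has mass one, vanishes outside
$\B(\rho)$, and satisfies $-\Delta U_\rho=\kappa^2U_\rho$ in $\B(\rho)$. Since
$u(\cdot,1)$ is continuous and positive at the origin, there is $c_0\in(0,1]$ such
that $\int_{\B(r)}u(\cdot,1)\ge c_0\int_{\B(r)}U_\rho$ for all $r$. For $t\ge1$
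let
\[
c(t)=\min\big(1,\,c_0e^{(1-\kappa^2)(t-1)}\big),\qquad f=u-c(t)U_\rho,\qquad
m(r,t)=\int_{\B(r)}f(x,t)\dd x.
\]
With time derivatives taken from the left, $c'\le(1-\kappa^2)c$. Hence
$\partial_tf\ge\Delta f+f$ wherever $t>1$ and $|x|<\min(\rho,R_t)$.

We claim that $m\ge0$ on $[0,\rho]\times[1,\infty)$. If not, then for some $T$ the
function $e^{-2t}m$ has a negative minimum over $[0,\rho]\times[1,T]$, at a point
$(r,t)$ with $r>0$ and $t>1$. There $\int_{\B(r)}u<1$, so $r<R_t$. Also $r<\rho$,
since for $r=\rho$ we would have $\partial_rm=\int_{\partial\B(\rho)}u\dd S>0$ by
Theorem~\ref{thm:main}(iv). Thus $\partial_rm=0$ and $\partial_r^2m\ge0$ at
$(r,t)$, and the divergence theorem gives
\[
\int_{\B(r)}\Delta f\dd x=\partial_r^2m-\frac{d-1}r\,\partial_rm\ge0.
\]
It follows that $\partial_tm\ge m$, so $\partial_t(e^{-2t}m)\ge-e^{-2t}m>0$. This
is impossible at the minimum, which proves the claim.

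For large $t$ we have $c(t)=1$, and $m(\rho,t)\ge0$ says that all the mass of
$u(\cdot,t)$ lies in $\B(\rho)$. By Theorem~\ref{thm:main}(iv), $R_t\le\rho$.

\paragraph{Step 2: upper bound on $u$.}
Let
\[
a(t)=\|U\|_{L^2}^{-2}\int u(x,t)U(x)\dd x,\qquad
\bar a=\limsup_{t\to\infty}a(t)<\infty.
\]
Given $\epsilon>0$, take $T$ and $\eta$ from Lemma~\ref{lem:ball}. By Step 1 we can
use \eqref{above} with $\rho=R_\infty+\eta$, which gives
$u(\cdot,t+T)\le a(t)U+\epsilon$ for all large $t$. Hence
\begin{equation}\label{upper}
\big(u(\cdot,t)-\bar aU\big)^+\to0\quad\text{as }t\to\infty,
\end{equation}
uniformly, and also in $L^1$ because $R_t$ stays bounded.

Choose $t_n\to\infty$ with $a(t_n)\to\bar a$, and let $q_n=\bar aU-u(\cdot,t_n)$.
Then $\int q_nU\to0$, while $q_n^-\to0$ in $L^1$ by \eqref{upper}. So
$\int q_n^+U\to0$. Since $0\le q_n^+\le\bar aU$, we get
$\int(q_n^+)^2\le\bar a\int q_n^+U\to0$, and as $q_n^+$ vanishes outside
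$\B(R_\infty)$, it follows that $q_n\to0$ in $L^1$. But $\int q_n=\bar a-1$.
Therefore $\bar a=1$.

\paragraph{Step 3: lower bound on $u$.}
Both $u(\cdot,t)$ and $U$ have mass one, so by \eqref{upper},
\[
\|u(\cdot,t)-U\|_{L^1}=2\,\|(u(\cdot,t)-U)^+\|_{L^1}\to0.
\]
Consequently $a(t)\to1$. Moreover $\liminf R_t\ge R_\infty$, because $U>0$ in
$\B(R_\infty)$; with Step 1 this gives $R_t\to R_\infty$. We may now use
\eqref{below} with $\rho=R_\infty-\eta$, and Lemma~\ref{lem:ball} yields
$u(\cdot,t+T)\ge a(t)U-\epsilon$ for all large $t$. As $\epsilon$ is arbitrary,
this and \eqref{upper} show that $u(\cdot,t)\to U$ uniformly.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:sphere}]
(a) The unit normal $\nu$ to the sphere satisfies $\sum_i|\nu_i|\ge1$. Projection
along the $i$th axis sends $|\nu_i|\dd S$ to at most twice Lebesgue measure on
$\R^{d-1}$. Bound the $i$th Gaussian factor of $\Phi_t$ by $(4\pi t)^{-1/2}$ and
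integrate out the others. This gives
$\int\Phi_t(y-x)|\nu_i|\dd S(y)\le2(4\pi t)^{-1/2}$, and we sum over $i$.

(b) Assume $y\ne y'$, and let $\sigma$ be the reflection that exchanges them. Its
mirror $H$ passes through the origin, because $|y|=|y'|$. Let $\theta$ be the first
time that $B$ is in $H$. Reflecting the path after time $\theta$ preserves its law
and changes neither $\theta$ nor $|B|$. So the measure
$\P(B_t\in\cdot\,,E,\theta\le t)$ is invariant under $\sigma$. Hence, for almost
every $z$, the difference $g(z)-g(\sigma z)$ is at most the density of
$\P(B_t\in\cdot\,,\theta>t)$ at $z$. By the reflection principle this density is
\[
\int_{H_z}\big[\Phi_t(z-x)-\Phi_t(\sigma z-x)\big]\,\mu_0(\mathrm dx)
\le\|\nabla\Phi_t\|_{L^\infty}|z-\sigma z|,
\]
where $H_z$ is the open half-space bounded by $H$ that contains $z$. By continuity,
$g(z)-g(\sigma z)\le\|\nabla\Phi_t\|_{L^\infty}|z-\sigma z|$ for every $z$. Take
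$z=y$ and $z=y'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
Write $p=p^{R_\infty}$. Let $1=\lambda_1<\lambda_2\le\cdots$ be the Dirichlet
eigenvalues of $\B(R_\infty)$, with orthonormal eigenfunctions $\phi_k$ and
$\phi_1=U/\|U\|_{L^2}$. For $T\ge1$, the eigenfunction expansion and the
Cauchy--Schwarz inequality give
\[
\big|e^Tp_T(x,y)-\phi_1(x)\phi_1(y)\big|
\le e^{1-(\lambda_2-1)(T-1)}\sum_{k\ge2}e^{-\lambda_k}|\phi_k(x)\phi_k(y)|
\le e^{1-(\lambda_2-1)(T-1)}\sup_zp_1(z,z).
\]
Fix $T$ so that this is at most $\epsilon/2$. By scaling,
$p^\rho_T(x,y)=\kappa^dp_{\kappa^2T}(\kappa x,\kappa y)$ with
$\kappa=R_\infty/\rho$. Since $p$ is jointly continuous and compactly supported in
space, $p_T^\rho\to p_T$ uniformly as $\rho\to R_\infty$. This provides $\eta$.
\end{proof}

\end{document}
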